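\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\title{A short route to sparse halves in dense triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A conjecture of Erd\H{o}s asserts that some $\lfloor n/2\rfloor$ vertices of any $n$-vertex triangle-free graph span at most $n^2/50$ edges. Norin and Yepremyan confirmed it when the minimum degree is at least $\frac{5}{14}n$, and when the number of edges is at least $(\frac15-\gamma)n^2$ for a small constant $\gamma>0$. We give short elementary proofs of both theorems that rely on no earlier results. The first proof works for minimum degree above $\frac{10}{29}n$, and the second gives $\gamma=10^{-8}$.
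\end{abstract}

\noindent\textbf{Keywords:} triangle-free graph, sparse half, minimum degree, independence number, circular graph

\section{Introduction}

This paper is about how evenly the edges of a triangle-free graph can be spread. Call a set of $\lfloor n/2\rfloor$ vertices in an $n$-vertex graph a \emph{sparse half} if it spans at most $n^2/50$ edges. The following problem goes back to 1975~\cite{Erdos}.

\begin{conjecture}[Erd\H{o}s]\label{conj}
Every triangle-free graph has a sparse half.
\end{conjecture}

Balanced blowups of $C_5$ and of the Petersen graph show that $1/50$ cannot be lowered. With a larger constant, the statement was proved by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} for $1/30$, by Krivelevich~\cite{Kri} for $1/36$, and by Razborov~\cite{Raz} for $27/1024$.

Much more is known for dense graphs. Krivelevich~\cite{Kri} settled regular graphs of degree at least $\frac25n$, and Norin and Yepremyan~\cite{NY} settled minimum degree at least $\frac5{14}n$. The latter bound was relaxed to $\frac{10}{29}n$ by Bedenknecht, Mota, Reiher and Schacht~\cite{BMRS}, and recently to $\frac13n$ by Bispo, Mendon\c{c}a and Mota~\cite{BMM}. The last three papers all start from the classification of dense triangle-free graphs due to Jin~\cite{Jin}, Chen, Jin and Koh~\cite{CJK}, or Brandt and Thomass\'e~\cite{BT}. After that,~\cite{NY} treats five Andr\'asfai graphs one at a time,~\cite{BMRS} treats all of them by a geometric argument in two cases, and~\cite{BMM} builds on~\cite{BMRS}. In Section~\ref{sec:min} we prove the following theorem from first principles.

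\begin{thm}\label{thm:min}
If an $n$-vertex triangle-free graph has minimum degree greater than $\frac{10}{29}n$, then it has a sparse half. In particular, minimum degree at least $\frac5{14}n$ suffices.
\end{thm}

If the graph has an independent set of size $\frac25n$, we extend that set to a sparse half by one averaging step (Lemma~\ref{lem:alpha}). Otherwise, once it is made maximal triangle-free, it still has $e<n^2/5$ edges. A suitable ordering of a single neighborhood then places all its vertices on a circle, and some arc of $\lfloor n/2\rfloor$ vertices spans at most $e^2/(2n^2)<n^2/50$ edges.

Keevash and Sudakov~\cite{KS} proved Conjecture~\ref{conj} for graphs with at least $n^2/5$ edges. Norin and Yepremyan~\cite{NY} lowered this to $(\frac15-\gamma)n^2$, using the method of~\cite{KS}, the classification, and a general perturbation theory for blowups. In Section~\ref{sec:avg} we obtain their result from Lemma~\ref{lem:alpha} and a double count.

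\begin{thm}\label{thm:avg}
If an $n$-vertex triangle-free graph has at least $(\frac15-10^{-8})n^2$ edges, then it has a sparse half.
\end{thm}

Apart from the explicit constant, neither statement is new; our contribution is the proofs. Several steps have precursors, which we name where they occur. We do not treat the further result of~\cite{NY} on graphs close to the Petersen graph.

\section{Notation and a Preliminary Result}

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$. We write $e(G)$, $\delta(G)$ and $\alpha(G)$ for the number of edges, the minimum degree and the independence number of $G$, and $e(S)$ for the number of edges spanned by a vertex set $S$. Throughout, $n$ is the number of vertices of $G$.

In a triangle-free graph, two vertices with a common neighbor are non-adjacent. Hence $d(v)\le\alpha(G)$ for all $v$, and $e(G)\le n\alpha(G)/2$. A triangle-free graph is \emph{maximal} if no edge can be added without creating a triangle, that is, if any two distinct non-adjacent vertices have a common neighbor.

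The next lemma is a theorem of Razborov~\cite[Section 4.5]{Raz}. As he does, we extend a maximum independent set using the neighborhood of a random vertex. His greedy phase, case analysis and optimization in several variables are replaced by the inequality
\begin{equation}\label{eq:p}
p(3-4p)\ge\tfrac12\qquad\text{for }\tfrac14\le p\le\tfrac12 .
\end{equation}

\begin{lem}\label{lem:alpha}
A triangle-free graph $G$ with $\alpha(G)\ge\frac25n$ has a sparse half.
\end{lem}

\begin{proof}
Let $A$ be a maximum independent set, $a=|A|$ and $t=\lfloor n/2\rfloor-a$. We may assume $t>0$, and $a\ge\frac25n$ gives $t\le a/4$. For $x\notin A$ let $p(x)=|N(x)\cap A|/a$, and put
\[
Z=\{x\notin A: p(x)<\tfrac14\},\qquad M=\{x\notin A:\tfrac14\le p(x)\le\tfrac12\}.
\]
Any two vertices with $p>\frac12$ have a common neighbor, so there are at most $a$ such vertices. Thus $|Z|+|M|\ge n-2a\ge2t$.

For a uniformly random $u\in A$, the independent set $I=N(u)\cap M$ contains each $x\in M$ with probability $p(x)$. By~\eqref{eq:p} we can therefore fix $u$ so that
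\begin{equation}\label{eq:I}
\sum_{x\in I}\bigl(3-4p(x)\bigr)\ge\frac{|M|}2\ge t-|Z|.
\end{equation}
Add $t$ vertices to $A$ one by one, taking them first from $I$, then from $Z$, and then from $M\setminus I$. A vertex $x\in I$ brings $ap(x)\le a/2$ new edges. Any other vertex $x$ brings at most $ap(x)+t$ new edges, which is at most $a/2$ for $x\in Z$ and at most $3a/4$ for $x\in M\setminus I$. If $M\setminus I$ is not used, the total is at most $at/2$. If it is used, the total is at most
\[
a\sum_{x\in I}p(x)+\frac a2|Z|+\frac{3a}4\bigl(t-|I|-|Z|\bigr)
=\frac{at}2+\frac a4\Bigl(t-|Z|-\sum_{x\in I}\bigl(3-4p(x)\bigr)\Bigr),
\]
and by~\eqref{eq:I} this is again at most $at/2$. Finally, $at/2\le a(n-2a)/4\le n^2/50$, as $a\ge\frac25n$.
\end{proof}

\section{Triangle-free graphs with minimum degree $>\frac{10}{29}n$}\label{sec:min}

A \emph{hexagon} is a closed walk $z_1z_2\dots z_6$, whose vertices may repeat. A \emph{diagonal} of it is an edge joining two opposite vertices $z_i$ and $z_{i+3}$. A graph is \emph{circular} if its vertices can be placed on a circle, not necessarily at distinct points, so that two vertices are adjacent exactly when their distance along the circle exceeds one third of the circumference.

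The degree condition enters only through the following known lemma. In its proof we find a Gr\"otzsch graph as {\L}uczak, Polcyn and Reiher do in~\cite[Lemma 3.1]{LPR}, and then use the weights of H\"aggkvist~\cite{Hag}.

\begin{lem}\label{lem:hex}
If $G$ is maximal triangle-free and $\delta(G)>\frac{10}{29}n$, then every hexagon in $G$ has a diagonal.
\end{lem}

\begin{proof}
Suppose that the hexagon $a_1b_2a_3b_1a_2b_3$ has no diagonal, so $a_ib_j$ is an edge exactly when $i\ne j$. The sets $C_i=N(a_i)\cap N(b_i)$ are non-empty by maximality, and a vertex of $C_i$ is adjacent to neither $a_j$ nor $b_j$ for $j\neq i$. Since $\delta(G)>n/3$, summing degrees shows that
\begin{equation}\label{eq:star}
\text{for any list of $3k$ vertices, some vertex is adjacent to at least $k+1$ entries.}
\end{equation}
Applied to the hexagon, this gives a vertex $x$ adjacent to three entries, no two of them consecutive. By symmetry we may assume that these are $a_1,a_2,a_3$.

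Now take any $c_i\in C_i$, and apply~\eqref{eq:star} to the list made of the triples $(a_j,b_j,c_j)$ with $j$ in a non-empty set $J\subseteq\{1,2,3\}$. The resulting vertex is adjacent to two entries of some triple $(a_i,b_i,c_i)$. As $c_i$ is adjacent to $a_i$ and $b_i$, this vertex lies in $C_i$ and is not adjacent to $c_i$. To reach $|J|+1$ entries, it must be adjacent to $c_j$ for all $j\in J\setminus\{i\}$.

We use this twice. Taking $J=\{1,2,3\}$, permuting the indices and replacing $c_2$ by the new vertex, we may assume that $c_1c_2$ and $c_2c_3$ are edges. Taking $J=\{1,3\}$ and exchanging the indices $1$ and $3$ if necessary, we find $c_1'\in C_1$ adjacent to $c_3$. Set
\[
(w_0,\dots,w_4)=(b_1,a_2,c_2,c_3,a_3),\qquad (s_0,\dots,s_4)=(x,c_1,b_3,b_2,c_1').
\]
With indices modulo $5$, each $w_i$ is adjacent to $w_{i+1}$, and each $s_i$ is adjacent to $w_{i-1}$, $w_{i+1}$ and $a_1$.

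Give weight $3$ to each $w_i$, weight $2$ to each $s_i$ and weight $4$ to $a_1$, for a total of $29$. Any vertex $y$ is adjacent to $r\le2$ of the $w_i$. If $y$ is adjacent to $a_1$, then it is adjacent to no $s_i$. If it is not, then it is adjacent to at most $5$, $3$ or $2$ of the $s_i$ for $r=0$, $1$ or $2$, respectively. In every case the entries adjacent to $y$ have total weight at most $10$. Summing over $y$ gives $29\,\delta(G)\le10n$, a contradiction.
\end{proof}

The statement of the next lemma is essentially due to Pach~\cite{Pach} and Brandt~\cite{Brandt}, who work with Andr\'asfai graphs; see also~\cite{CJK,LPR}. We read the circular order directly off one neighborhood, with no induction and no degree assumption.

\begin{lem}\label{lem:circ}
Let $G$ be a maximal triangle-free graph with at least one edge. If every hexagon in $G$ has a diagonal, then $G$ is circular.
\end{lem}

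\begin{proof}
Fix a non-isolated vertex $v$, and let $A=N(v)$ and $B=V(G)\setminus A$. The \emph{trace} of $x\in B$ is $T(x)=N(x)\cap A$. By maximality, all traces are non-empty. They have the following four properties.

\smallskip\noindent
(i) \emph{If $x,y\in B$ have a common neighbor $z\in B$, then one of $T(x)$, $T(y)$ contains the other.}
Otherwise, for $a\in T(x)\setminus T(y)$ and $b\in T(y)\setminus T(x)$, the hexagon $v\,a\,x\,z\,y\,b$ has no diagonal.

\smallskip\noindent
(ii) \emph{Two vertices of $B$ are adjacent if and only if their traces are disjoint.}
Adjacent vertices have no common neighbor. Non-adjacent ones have a common neighbor in $A$ or in $B$, and their traces meet in both cases, in the second by (i).

\smallskip\noindent
(iii) \emph{If $T(x)\ne A$, then $x$ has a neighbor $x^*\in B$ with $T(x^*)=A\setminus T(x)$.}
Each vertex of $A\setminus T(x)$ has a common neighbor with $x$, which lies in $B$ because $A$ is independent. So the traces of the neighbors of $x$ in $B$ have union $A\setminus T(x)$. They form a chain by (i), and we take the largest.

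\smallskip\noindent
(iv) \emph{If $T(z)$ is a trace of minimum size, then every trace contains $T(z)$ or is disjoint from it.}
Suppose that $T(x)$ does neither. Then $x^*$ exists, and both $T(x)$ and $T(x^*)$ meet $T(z)$. By minimality, neither of them is contained in $T(z)$. So $z^*$ exists, and both meet $T(z^*)$ as well. Pick $a\in T(x)\cap T(z)$ and $b\in T(x^*)\cap T(z^*)$. In the hexagon $a\,x\,x^*\,b\,z^*\,z$, each of the opposite pairs $\{a,b\}$, $\{x,z^*\}$, $\{x^*,z\}$ has a common neighbor. Hence there is no diagonal, a contradiction.

\smallskip
Fix $z$ as in (iv). The traces disjoint from $T(z)$ form a chain, by (ii) and (i). Number the vertices of $A$ as $1,\dots,k$ so that these traces are initial segments. By (iv) and (iii), every other trace is $A$ or the complement of one of them. Thus each trace is either $\{1,\dots,i\}$ with $1\le i\le k$, or $\{j+1,\dots,k\}$ with $1\le j<k$. On the circle $\mathbb R/(3k-1)\mathbb Z$, place
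\[
\begin{array}{ll}
\text{each } a\in A & \text{at the point } a,\\
\text{each $x\in B$ with } T(x)=\{1,\dots,i\} & \text{at the point } k+i,\\
\text{each $y\in B$ with } T(y)=\{j+1,\dots,k\} & \text{at the point } 2k+j.
\end{array}
\]
Integers $1\le p\le q\le 3k-1$ are more than a third of the circle apart exactly when $k\le q-p\le2k-1$. This never holds for two vertices of the same kind. For $a$ and $x$ it says $a\le i$, for $a$ and $y$ it says $a>j$, and for $x$ and $y$ it says $i\le j$. By the definition of traces and by (ii), these are precisely the edges of $G$.
\end{proof}

The idea of looking for a sparse half among the arcs of the circle comes from~\cite[Proposition 3.1]{BMRS}, as does the completion of the square below. The argument there is by contradiction. Choosing the arc as in the cycle lemma of Dvoretzky and Motzkin~\cite{DM} turns it into a direct count, with a bound that depends only on the number of edges.

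\begin{lem}\label{lem:arc}
In a circular graph $G$, some $\lfloor n/2\rfloor$ vertices span at most $e(G)^2/(2n^2)$ edges.
\end{lem}

\begin{proof}
Scale the circumference to $1$ and unroll the circle. This lists the vertices as a sequence $(x_i)_{i\in\mathbb Z}$ of period $n$, with non-decreasing real positions $z_i$ satisfying $z_{i+n}=z_i+1$. Let $g_i$ be the number of indices $j>i$ with $z_j\le z_i+\frac13$. The sum $g_1+\dots+g_n$ counts each non-adjacent pair once, so the $g_i$ have mean
\[
g=\frac{n-1}2-\frac{e(G)}n .
\]
The partial sums of the sequence $(g_i-g)$ are periodic. Shifting the indices so as to start right after a minimum, we may assume that $g_1+\dots+g_\ell\ge\ell g$ for all $\ell\ge0$.

Let $h=\lfloor n/2\rfloor$ and $S=\{x_1,\dots,x_h\}$. The vertex $x_i$ has at most $\max(0,h-i-g_i)$ neighbors among $x_{i+1},\dots,x_h$. Now $i+g_i$ is the last index $j$ with $z_j\le z_i+\frac13$, so it is non-decreasing in $i$. Hence, for some $0\le\ell\le h$,
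\[
e(S)\le\sum_{i=1}^{\ell}(h-i-g_i)\le\frac{\ell n}2-\frac{\ell(\ell+1)}2-\ell g
=\ell\,\frac{e(G)}n-\frac{\ell^2}2\le\frac{e(G)^2}{2n^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Adding edges preserves the degree condition and creates no new sparse half, so we may assume that the graph $G$ is maximal triangle-free. By Lemma~\ref{lem:alpha} we may also assume that $\alpha(G)<\frac25n$, so $e(G)<n^2/5$. Lemmas~\ref{lem:hex} and~\ref{lem:circ} show that $G$ is circular, and Lemma~\ref{lem:arc} gives $\lfloor n/2\rfloor$ vertices spanning fewer than $n^2/50$ edges.
\end{proof}

\section{Triangle-free graphs with at least $(\frac15-10^{-8})n^2$ edges}\label{sec:avg}

This section uses only Lemma~\ref{lem:alpha}. All indices are taken modulo $5$. Given a partition $V_0,\dots,V_4$ of $V(G)$, an edge is \emph{bad} if it does not join two consecutive parts. A pair of vertices is \emph{missing} if its ends lie in consecutive parts and are non-adjacent. We first find a partition by the shortest odd cycle argument of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}.

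\begin{lem}\label{lem:part}
Let $G$ be triangle-free with $\alpha(G)<\frac25n$ and $e(G)\ge(\frac15-10^{-8})n^2$. Then $V(G)$ has a partition $V_0,\dots,V_4$ such that $0.19n\le|V_i|\le0.21n$ for all $i$, and each vertex lies in at most $0.006n$ bad edges.
\end{lem}

\begin{proof}
Let $\eps=1/5000$, and call a vertex \emph{low} if its degree is less than $(\frac25-\eps)n$. The numbers $\frac25n-d(v)$ are positive and sum to at most $2\cdot10^{-8}n^2$, so at most $\eps n$ vertices are low. The other vertices induce a graph $G'$ with $\delta(G')\ge(\frac25-2\eps)n$. It has more than $2\alpha(G)$ vertices, so it is not bipartite.

Let $k\ge5$ be the length of a shortest odd cycle in $G'$. No vertex of $G'$ has three neighbors on this cycle. Indeed, they would cut it into three paths of length at least two, and an odd one of these would give an odd closed walk of length at most $k-2$. Hence $k(\frac25-2\eps)n\le2n$, so $k=5$. Denote the cycle by $u_0u_1u_2u_3u_4$.

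Let $D_i$ be the set of common neighbors of $u_{i-1}$ and $u_{i+1}$ that are not low, and let $R$ be the set of vertices in no $D_i$. Every vertex of $G$ has at most two neighbors on the cycle, so the $D_i$ are disjoint. Since $\sum_i d(u_i)\ge(2-5\eps)n$, at most $5\eps n$ vertices have fewer than two. Thus $|R|\le6\eps n$.

Each set $D_{i-1}\cup D_{i+1}$ lies in $N(u_i)$, so it is independent and has fewer than $\frac25n$ vertices. This has two consequences. First, the complement of $D_i\cup R$ is the union of two such sets, so $|D_i|\ge(\frac15-6\eps)n\ge0.198n$. Second, a vertex $y\in D_i$ has all its neighbors in $D_{i-1}\cup D_{i+1}\cup R$. As $y$ is not low, it is non-adjacent to at most $7\eps n$ vertices of $D_{i-1}\cup D_{i+1}$.

It follows that a vertex with a neighbor in $D_j$ has at most $7\eps n$ neighbors in $D_{j+1}$. So for each $x\in R$ there is an index $i$ such that $x$ has at most $7\eps n$ neighbors in each of $D_i$, $D_{i+2}$ and $D_{i+3}$. Add $x$ to $D_i$ for one such $i$, and call the resulting sets $V_0,\dots,V_4$. Each vertex lies in at most $3\cdot7\eps n+|R|\le0.006n$ bad edges. Each part has at least $0.198n$ vertices, and hence at most $0.208n$.
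\end{proof}

We finish by averaging over the five halves that Norin and Yepremyan~\cite{NY} use for $C_5$. The idea of paying for bad edges with missing pairs is also theirs; here it takes one double count.

\begin{proof}[Proof of Theorem~\ref{thm:avg}]
By Lemma~\ref{lem:alpha} we may assume that the graph $G$ has $\alpha(G)\le(2n-1)/5$. Then $e(G)\le n^2/5-n/10$, which forces $n\ge10^7$. Take the partition from Lemma~\ref{lem:part} and put $n_i=|V_i|$. Let $b$ be the number of bad edges and $m$ the number of missing pairs.

For each bad edge $xy$, some part $V_j$ is consecutive to both the part of $x$ and the part of $y$. As $G$ is triangle-free, $xz$ or $yz$ is missing for every $z\in V_j$. So each bad edge meets at least $0.19n$ missing pairs, while each missing pair meets at most $0.012n$ bad edges. Therefore $b\le m/15$.

Let $t_i=\lfloor n/2\rfloor-n_{i-1}-n_{i+1}$. Then $0.07n\le t_i\le0.12n$, so $\frac13\le t_i/n_{i+2}\le1$. Let $S_i$ consist of $V_{i-1}$, $V_{i+1}$ and a uniformly random $t_i$-element subset of $V_{i+2}$. Every edge in $S_i$ is bad or joins $V_{i+1}$ to $V_{i+2}$. If $m_i$ is the number of missing pairs between these two parts, then
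\[
\mathbb E\,[e(S_i)]\le b+\frac{t_i}{n_{i+2}}\,(n_{i+1}n_{i+2}-m_i)\le t_in_{i+1}+b-\frac{m_i}3 .
\]
Summing over $i$ and using $5b\le m/3$, we get
\[
\sum_i\mathbb E\,[e(S_i)]\le\sum_i\Bigl(\frac n2-n_{i-1}-n_{i+1}\Bigr)n_{i+1}
=\frac{n^2}2-\frac12\sum_i(n_{i-1}+n_{i+1})^2\le\frac{n^2}{10}.
\]
The last step is the Cauchy--Schwarz inequality for five numbers with sum $2n$. Hence some outcome of some $S_i$ is a sparse half.
\end{proof}

\end{document}
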